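\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mdframed}
\newcommand{\R}{\mathbb R}
\newcommand{\PPP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\ez}{\varepsilon_0}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Saturating PI Control of Stable Nonlinear Systems Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies low-gain PI control, with a saturating integrator, of a nonlinear plant that is locally exponentially stable for each constant input. For single-input plants we show that no monotonicity of the steady-state map $G$ is needed. For all small gains, every trajectory starting in a given compact subset of the plant's region of attraction converges to an equilibrium, and tracking of a constant reference $r$ is guaranteed exactly when $G(u_{min})\le r\le G(u_{max})$. We also determine which integral gains work for all plants with given stability and Lipschitz constants. For several inputs, we give a condition on $G$ and $r$ that is sufficient for tracking. Unless $r$ is the image of a boundary point of the input set, it is also necessary if tracking is to hold for every stable plant with steady-state map $G$.
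\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{ntegral} control with a small gain is a standard way to make a stable but poorly known plant track a constant reference. For linear plants, its success is decided by the eigenvalues of the DC gain \cite{Davison,Morari}. For nonlinear plants, the DC gain is replaced by the steady-state input-output map $G$. Desoer and Lin \cite{DL} assumed that $G$ is strongly monotone, and Simpson-Porco \cite{SP} weakened this to contractivity of the reduced dynamics. Linear plants with nondecreasing static nonlinearities are treated in \cite{LRT,FLR}.

To prevent windup, the integrator state can be confined to an interval $U$. This loop was analyzed by Weiss and Natarajan \cite{WN} and by Lorenzetti and Weiss \cite{LW}, whose main result \cite[Theorem~IV.3]{LW} is our starting point. It assumes that the plant is uniformly exponentially stable and that $G$ increases with slope at least $\mu>0$. It concludes that, for small gains and every $r\in G(U)$, the closed loop has an exponentially stable equilibrium that attracts a tube around the curve of plant equilibria. The authors point out that their gain bound is too conservative for tuning. Later work covers several inputs \cite{LW2}, discrete time \cite{SP2}, infinite-dimensional linear plants \cite{LPVW} and passive plants \cite{VLPW}. All these extensions keep a monotonicity condition.

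A related line of work is feedback optimization. Hauswirth et al.\ \cite{HBHD}, extending \cite{Menta}, connect a gradient flow to a globally Lipschitz, globally exponentially stable plant. Under an explicit gain bound, and without convexity, they prove convergence to the set of critical points. Since a scalar function is always a gradient, their LaSalle function can be adapted to our loop, and our inequality \eqref{eq:V} comes from their idea.

This paper makes three contributions.
\begin{enumerate}
\item For one input, we remove the monotonicity assumption from \cite[Theorem~IV.3]{LW} and put nothing in its place. Theorem~\ref{thm:main} gives convergence to a single equilibrium, even when the equilibria are degenerate or not isolated. It characterizes the references that are tracked and the equilibria that are asymptotically or exponentially stable. It also shows that step responses have no overshoot.
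\item Theorem~\ref{thm:opt} determines exactly which integral gains are guaranteed to work by the constants in the stability assumption.
\item For any number of inputs, Theorem~\ref{thm:mimo} gives a condition on $G$ and $r$ that is sufficient for low-gain tracking and, for $r\notin G(\partial U)$, necessary. It covers strongly monotone maps and contracting reduced models, and it allows many equilibria.
\end{enumerate}
We know of no earlier necessary and sufficient condition of this kind for nonlinear plants.

The paper is organized as follows. Section~\ref{s:loop} describes the closed loop, and Section~\ref{s:red} reduces it to a pure integral loop. Sections~\ref{s:siso} and \ref{s:opt} treat one input and the optimal gain. Section~\ref{s:mimo} treats several inputs, Section~\ref{s:glob} global convergence, and Section~\ref{s:ex} examples.

\section{The closed-loop system}\label{s:loop}

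The plant $\PPP$ is
\begin{equation}\label{eq:P}
\dot x=f(x,u),\qquad y=g(x),
\end{equation}
where $x\in\R^n$, $u,y\in\R^p$, and $f,g$ are locally Lipschitz. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for a fixed norm on $\R^n$, Euclidean unless stated otherwise. The solution for a constant input $u$ is $\phi(t,x_0,u)$.

Let $U\subset\R^p$ be compact and convex with nonempty interior, and let $U_\delta$ be its closed $\delta$-neighborhood. For $v\in U$, let $\Pi(v,w)$ be the projection of $w$ onto the tangent cone of $U$ at $v$. If $p=1$ and $U=[u_{min},u_{max}]$, then $\Pi(v,w)=w$, except that $\Pi(v,w)=0$ when $v$ is an endpoint and $w$ points out of $U$. This is the saturating integrator of \cite{LW}. We use the standard properties
\begin{gather}
|\Pi(v,w)-\Pi(v,w')|\le|w-w'|,\notag\\
\langle w,\Pi(v,w)\rangle=|\Pi(v,w)|^2,\label{eq:Pi1}\\
\langle v-v',\Pi(v,w)-\Pi(v',w')\rangle\le\langle v-v',w-w'\rangle.\label{eq:Pi2}
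\end{gather}

For $k>0$, $\tau_p\ge0$ and $r\in\R^p$, the closed-loop system is
\begin{equation}\label{eq:cl}
\begin{gathered}
\dot x=f(x,u),\qquad \dot v=k\,\Pi(v,e),\\
u=v+\tau_pke,\qquad e=r-g(x),
\end{gathered}
\end{equation}
with state space $X=\R^n\times U$. A projected differential equation with a Lipschitz field on a closed convex set has a unique locally absolutely continuous solution from each initial state \cite{CJ}. By localization, \eqref{eq:cl} has unique maximal solutions, and bounded ones are global. They depend continuously on the initial state, by \eqref{eq:Pi2} and Gronwall's inequality. Relations involving time derivatives are meant almost everywhere.

Our assumption on the plant is Assumption~1 of \cite{LW}, with less smoothness.

\begin{mdframed}
\begin{assumption}\label{as:1}
There are $\delta>0$ and a Lipschitz map $\Xi:U_\delta\to\R^n$ with $f(\Xi(u),u)=0$. There are $\ez\in(0,\infty]$, $\lambda>0$ and $m\ge1$ such that
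\[
\|\phi(t,x_0,u)-\Xi(u)\|\le me^{-\lambda t}\|x_0-\Xi(u)\|
\]
whenever $u\in U_\delta$, $\|x_0-\Xi(u)\|\le\ez$ and $t\ge0$.
\end{assumption}
\end{mdframed}

\textbf{Notation.} We set $G=g\circ\Xi$, $\eta=r-G$, $D=\max_U|\eta|$,
\begin{align*}
\T&=\{(x,v)\in X:\ \|x-\Xi(v)\|\le\ez\},\\
\A&=\{(x,v)\in X:\ \phi(t,x,v)\to\Xi(v)\text{ as }t\to\infty\}.
\end{align*}
Thus $\T\subset\A$. The \emph{reduced model}, in the slow time $s=kt$, is
\begin{equation}\label{eq:red}
dv/ds=\Pi(v,\eta(v)).
\end{equation}

Informally, our main result says that for $p=1$ and small $k$, the loop \eqref{eq:cl} inherits the convergence and stability properties of the scalar equation \eqref{eq:red}, whatever the shape of $G$.

\section{Reduction to an integral control loop}\label{s:red}

\subsection{A Lyapunov function for the plant}

Let $U'$ be $U$ or $U_\delta$, and let $\Xi(v)$, $v\in U'$, be equilibria of \eqref{eq:P}. A \emph{certificate over $U'$}, with constants $\alpha,a,\ell>0$ and $\rho\in(0,\infty]$, is a locally Lipschitz function $W:\R^n\times U'\to[0,\infty)$ with the following properties, where $\Omega=\{W\le\rho\}$:
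\begin{itemize}
\item[(W1)] $W(\Xi(v),v)=0$ and $W(x,v)\ge\|x-\Xi(v)\|$;
\item[(W2)] $|W(x,v)-W(x,v')|\le a|v-v'|$;
\item[(W3)] $|g(x)-G(v)|\le\ell W(x,v)$ on $\Omega$;
\item[(W4)] $W'(x,v;f(x,v))\le-\alpha W(x,v)$ on $\Omega$.
\end{itemize}
Here $W'(x,v;\xi)=\limsup_{h\downarrow0}[W(x+h\xi,v)-W(x,v)]/h$. Taking $x=\Xi(v')$ with $v'$ near $v$ shows that $\Xi$ is $a$-Lipschitz and $G$ is $a\ell$-Lipschitz on $U'$.

\begin{lemma}\label{lem:conv}
Let Assumption~\ref{as:1} hold and let $K\subset\A$ be compact. There is a certificate over $U_\delta$ with $\rho<\infty$, $W\le\rho-1$ on $K$, and $\Omega\cap X\subset\A$.

If $m=1$ and $\Xi,g$ have Lipschitz constants $L_\Xi,L_g$, then $\|x-\Xi(v)\|$ is a certificate with $(\alpha,a,\ell,\rho)=(\lambda,L_\Xi,L_g,\ez)$.
\end{lemma}

For the proof see Appendix~\ref{app:conv}.

\subsection{Invariant sets of the integral loop}

In this subsection $\tau_p=0$ and $W$ is a certificate over $U$. While a trajectory of \eqref{eq:cl} is in $\Omega$, we have
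\begin{equation}\label{eq:basic}
\begin{gathered}
\dot W\le-\alpha W+a|\dot v|,\qquad |e-\eta(v)|\le\ell W,\\
|\dot v|\le k(|\eta(v)|+\ell W).
\end{gathered}
\end{equation}
With the convention $D/\infty=0$, define
\begin{equation}\label{eq:k0}
\kappa_0=\frac{\alpha}{a(\ell+D/\rho)}.
\end{equation}

\begin{lemma}\label{lem:inv}
If $k\le\kappa_0$, then every trajectory starting in $\Omega$ is global and stays in $\Omega$.
\end{lemma}
\begin{IEEEproof}
If $\rho=\infty$, then $\dot W\le akD$, which excludes blow-up. If $\rho<\infty$, then $\Omega$ is compact and $\dot W\le(\alpha-ak\ell)(\rho-W)$ on $\Omega$. Hence $W<\rho$ is preserved. By (W4), a state with $W=\rho$ is a limit of states with $W<\rho$, and we conclude by continuous dependence.
\end{IEEEproof}

The next lemma is a cone invariance property, of the kind used for inertial manifolds \cite{FST}. It requires no property of $G$ beyond Lipschitz continuity.

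\begin{lemma}\label{lem:cone}
Let $\epsilon\in(0,1]$, $k\le\kappa_0$ and $ka\ell/\alpha\le\epsilon/(1+\epsilon)^2$. Along a trajectory in $\Omega$, the inequality
\begin{equation}\label{eq:cone}
\ell W\le\epsilon|\eta(v)|,
\end{equation}
once true, remains true. While it is false, $\dot W\le-\frac{\epsilon\alpha}{1+\epsilon}W$.
\end{lemma}
\begin{IEEEproof}
Put $\sigma=\ell W-\epsilon|\eta(v)|$. By \eqref{eq:basic},
\begin{align*}
\dot\sigma&\le-\alpha\ell W+(1+\epsilon)a\ell|\dot v|\\
&\le-\alpha\ell W+\tfrac{\alpha\epsilon}{1+\epsilon}(|\eta(v)|+\ell W)=-\tfrac{\alpha}{1+\epsilon}\sigma .
\end{align*}
If $\sigma>0$, then $a|\dot v|\le ak(1+1/\epsilon)\ell W\le\alpha W/(1+\epsilon)$.
\end{IEEEproof}

\subsection{Removing the proportional term}

Now let $\tau_p\ge0$, and let $W$ be a certificate over $U_\delta$. Let $b\ge0$ satisfy
\begin{equation}\label{eq:b}
W'(x,v;f(x,u))\le-\alpha W(x,v)+b|u-v|
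\end{equation}
for $(x,v)\in\Omega$ and $|u-v|\le\rho/a$. If $\rho<\infty$, such a $b$ exists by local Lipschitz continuity. Put $k_p=\tau_pk$, $\theta=k_pa\ell$ and
\begin{equation}\label{eq:k1}
\kappa_1=\frac{\alpha}{a(\ell+D/\rho)+\tau_p\ell(b+2a\alpha)}.
\end{equation}
The system \eqref{eq:cl} is the pure integral loop around the plant
\[
\hat f(x,v)=f\big(x,v+k_p(r-g(x))\big),\qquad y=g(x).
\]
Hats will denote objects attached to this plant.

\begin{lemma}\label{lem:P}
Let $k\le\kappa_1$ and $2k_pD\le\delta$. Then $\theta<1/2$, and for $v\in U$ the equation $\psi=v+k_p\eta(\psi)$ has a unique solution $\psi(v)$ within distance $\delta$ of $v$. The plant $\hat f$ has the equilibria $\hat\Xi=\Xi\circ\psi$, so that $\hat\eta=\eta\circ\psi$. The function $\hat W(x,v)=W(x,\psi(v))$ is a certificate over $U$ for it, with constants
\[
\hat\alpha=\alpha-k_pb\ell,\qquad \hat a=a/(1-\theta),\qquad \ell,\qquad\rho .
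\]
Moreover, $k\le\hat\kappa_0$, with strict inequality if $k<\kappa_1$, and
\begin{equation}\label{eq:hat}
|\hat\eta-\eta|\le\theta|\hat\eta|,\qquad |\hat W-W|\le ak_p|\hat\eta|\le2ak_pD.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The inequality $k\le\kappa_1$ reads
\[
ka(\ell+D/\rho)\le\hat\alpha-2\theta\alpha,
\]
so $\theta<1/2$ and $\hat\alpha>0$. The map $w\mapsto v+k_p\eta(w)$ is a $\theta$-contraction. It sends the ball $|w-v|\le\delta$ into itself, since $k_pD+\theta\delta\le\delta$. Its fixed point $\psi(v)$ is $(1-\theta)^{-1}$-Lipschitz in $v$, and $\hat f(\hat\Xi(v),v)=0$. From $\psi(v)-v=k_p\hat\eta(v)$ we get \eqref{eq:hat} and $\hat D\le D/(1-\theta)$.

Properties (W1)--(W3) for $\hat W$ are now immediate. Where $\hat W\le\rho$, the plant input satisfies
\[
|u-\psi(v)|=k_p|G(\psi(v))-g(x)|\le k_p\ell\hat W\le\rho/a,
\]
so \eqref{eq:b} gives (W4). Finally, $\hat\alpha-2\theta\alpha\le(1-\theta)^2\hat\alpha$, whence $k\hat a(\ell+\hat D/\rho)\le\hat\alpha$.
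\end{IEEEproof}

\section{Stability analysis for one input}\label{s:siso}

In this section and the next, $p=1$ and $U=[u_{min},u_{max}]$. A point $v^*$ is an equilibrium of \eqref{eq:red} if and only if $\eta(v^*)=0$, or $v^*=u_{max}$ and $\eta(v^*)>0$, or $v^*=u_{min}$ and $\eta(v^*)<0$. The last two cases are both excluded exactly when
\begin{equation}\label{eq:feas}
G(u_{min})\le r\le G(u_{max}).
\end{equation}
When $G(v^*)=r$, we consider the following two conditions, each required for all $v\in U\setminus\{v^*\}$ near $v^*$:
\begin{align}
(v-v^*)(G(v)-r)&>0,\label{eq:AS}\\
(v-v^*)(G(v)-r)&\ge\mu(v-v^*)^2,\label{eq:ES}
\end{align}
where $\mu>0$ is some constant. We first state a quantitative result for integral control.

\begin{theorem}\label{thm:I}
Let $\tau_p=0$, let $W$ be a certificate over $U$, and let $0<k\le\kappa_0$.
\begin{itemize}
\item[a.] Every trajectory starting in $\Omega$ converges to a point $(\Xi(v^*),v^*)$, where $v^*$ is an equilibrium of \eqref{eq:red}.
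\item[b.] We have $y\to r$ for all these trajectories if and only if \eqref{eq:feas} holds.
\item[c.] Let $G(v^*)=r$. Then $(\Xi(v^*),v^*)$ is asymptotically stable if and only if \eqref{eq:AS} holds. If $k<\kappa_0$, it is exponentially stable if and only if \eqref{eq:ES} holds.
\item[d.] Suppose also that $k\le\alpha/(4a\ell)$ and that the initial state $(x_0,v_0)\in\Omega$ satisfies $\ell W(x_0,v_0)\le|\eta(v_0)|$. Then $e$ does not change sign, $v$ is monotone, and $v$ has the same limit as the solution of \eqref{eq:red} from $v_0$.
\end{itemize}
\end{theorem}

For the proof see Appendix~\ref{app:I}. Our main result follows.

\begin{theorem}\label{thm:main}
Let $\PPP$ satisfy Assumption~\ref{as:1} with $p=1$. Let $\tau_p\ge0$, $R>0$, and let $K\subset\A$ be compact. There is $\kappa>0$ such that the following hold for all $k\in(0,\kappa]$ and $|r|\le R$.
\begin{itemize}
\item[a.] Every trajectory of \eqref{eq:cl} starting in $K$ converges to an equilibrium of \eqref{eq:cl}.
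\item[b.] If \eqref{eq:feas} holds, then along each such trajectory
\[
x(t)\to\Xi(v^*),\qquad u(t)\to v^*,\qquad y(t)\to r
\]
for some $v^*\in U$ with $G(v^*)=r$. If \eqref{eq:feas} fails, then \eqref{eq:cl} has an equilibrium in $\T$ with $y\ne r$.
\item[c.] Let $G(v^*)=r$. Then $(\Xi(v^*),v^*)$ is asymptotically stable if and only if \eqref{eq:AS} holds, and exponentially stable if and only if \eqref{eq:ES} holds.
\item[d.] Along the trajectory from any steady state $(\Xi(v_0),v_0)$, $v_0\in U$, the error $e$ does not change sign, $v$ is monotone, and $v$ has the same limit as the solution of \eqref{eq:red} from $v_0$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Take $W$ from Lemma~\ref{lem:conv}, and note that $D\le R+\max_U|G|$. Hence we can choose $\kappa$ such that, for all $k\le\kappa$ and $|r|\le R$,
\[
k<\kappa_1,\qquad 2k_pD\le\min\{\delta,\,1/a,\,\ez/a\},\qquad k\le\hat\alpha/(4\hat a\ell).
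\]
By \eqref{eq:hat}, we have $\hat W\le\rho$ on $K$ and at all steady states, and the points $(\hat\Xi(v),v)$ lie in $\T$. By Lemma~\ref{lem:P}, Theorem~\ref{thm:I} applies to the plant $\hat f$.

Also by \eqref{eq:hat}, the functions $\eta$ and $\hat\eta$ have the same sign at each point, and $\frac12|\hat\eta|\le|\eta|\le\frac32|\hat\eta|$. At their common zeros, $\psi(v)=v$. So \eqref{eq:feas}--\eqref{eq:ES}, and the limits of the solutions of \eqref{eq:red}, are the same for $\eta$ and $\hat\eta$. This proves (a)--(c). For (d), observe that $\ell\hat W(\Xi(v_0),v_0)\le\theta|\hat\eta(v_0)|$.
\end{IEEEproof}

If $G$ increases with slope at least $\mu>0$, $\ez<\infty$ and $K=\T$, then (b) and (c) give \cite[Theorem~IV.3]{LW}. Compact subsets of $\A$ were considered, for increasing $G$, in \cite{WN} and \cite[Appendix~D]{LW}. Part (d) also describes references that are attained by $G$ but violate \eqref{eq:feas}. From a steady state, the loop tracks such a reference if and only if the reduced model does.

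\begin{remark}
The proof is quantitative. Given any certificate over $U_\delta$ satisfying \eqref{eq:b}, let $k<\kappa_1$ and $2k_pD\le\delta$. Then (c) holds, and convergence as in (a) and (b) holds from all initial states with $W\le\rho-2ak_pD$.
\end{remark}

\begin{remark}
The dwell time between jumps of $r$ in \cite[Proposition~IV.5]{LW} is not needed. Take $W$ from Lemma~\ref{lem:conv}. For small $k$ and any step function $r$ with $|r|\le R$, we have $\dot W\le-\alpha W+(a+b\tau_p)k|e|$ on $\Omega$, where $|e|$ is bounded. So for small $k$ the compact set $X\cap\{W\le\rho-\frac12\}\subset\A$ is invariant. Theorem~\ref{thm:main} applies to this set after the last jump.
\end{remark}

\section{The optimal gain bound}\label{s:opt}

Let $\tau_p=0$. Fix $m\ge1$, $\ez\in(0,\infty]$ and positive numbers $\lambda,L_\Xi,L_g,D$. Consider all single-input plants, intervals $U$ and references $r$ such that:
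\begin{itemize}
\item Assumption~\ref{as:1} holds with the constants $m,\lambda,\ez$;
\item $\Xi$ is $L_\Xi$-Lipschitz and $g$ is $L_g$-Lipschitz;
\item \eqref{eq:feas} holds and $\max_U|r-G|\le D$.
\end{itemize}
Call $k>0$ \emph{safe} if $y\to r$ for all these data and all initial states in $\T$.

\begin{theorem}\label{thm:opt}
If $m=1$, then $k$ is safe if and only if
\begin{equation}\label{eq:opt}
k\le\frac{\lambda}{L_\Xi\,(L_g+D/\ez)}.
\end{equation}
If $m>1$, then no $k$ is safe. Both statements remain true if we allow only $C^\infty$ plants with $g$ linear and $G(u)=L_\Xi L_gu$.
\end{theorem}

For the proof see Appendix~\ref{app:opt}. Thus \eqref{eq:k0} cannot be improved, even under the hypotheses of \cite{LW}, and dropping monotonicity costs nothing in the worst-case gain. For $m>1$, any valid bound must use further information. In Lemma~\ref{lem:conv}, the Lipschitz constant of $f$ enters through $a$.

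\begin{remark}
The constant $1/4$ in Theorem~\ref{thm:I}(d) is also optimal. For $\dot x=u-x$, $y=x$, we have $\alpha=a=\ell=1$. The closed-loop polynomial is $s^2+s+k$, so small step responses overshoot when $k>1/4$.
\end{remark}

\begin{remark}
For $\tau_p>0$ we do not know the exact optimal gain, but \eqref{eq:k1} has the right size. Let $m=\lambda=L_\Xi=L_g=1$ and $\ez=\infty$, and let $f$ be $b$-Lipschitz in $u$, with $b\ge\sqrt2$. Then $\kappa_1=1/(1+\tau_p(b+2))$.

Write $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ and $e_1=(1,0)^\top$. The plant $\dot x=(\omega J-I)(x-ue_1)$, $y=x_2$, belongs to this class if $1+\omega^2\le b^2$. Its closed-loop polynomial is
\[
s\,[s^2+(2-k\tau_p\omega)s+1+\omega^2-k\omega].
\]
If $k\ge9\kappa_1$, then $k>2$ or $k\tau_p\sqrt{b^2-1}>2$. So there is a root with positive real part for $\omega=1$ or for $\omega=\sqrt{b^2-1}$. This root persists for $y=x_1\sin\epsilon+x_2\cos\epsilon$ with small $\epsilon>0$, and then $G$ is increasing. Hence $\kappa_1$ cannot be multiplied by $9$.
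\end{remark}

\section{Several inputs}\label{s:mimo}

Let $p\ge1$. An \emph{$\epsilon$-solution} of \eqref{eq:red} is a locally absolutely continuous curve $\gamma:[0,\infty)\to U$ such that, for some measurable $d$,
\[
d\gamma/ds=\Pi(\gamma,\eta(\gamma)+d),\qquad |d|\le\epsilon|\eta(\gamma)| .
\]
The following assumption says that the reduced model tolerates a small \emph{relative} error. It involves only $G$, $U$ and $r$.

\begin{mdframed}
\begin{assumption}\label{as:2}
There is $\epsilon\in(0,1]$ such that $G(\gamma(s))\to r$ as $s\to\infty$ for every $\epsilon$-solution $\gamma$.
\end{assumption}
\end{mdframed}

\begin{theorem}\label{thm:mimo}
Let $G:U_\delta\to\R^p$ be Lipschitz and let $r\in\R^p$.
\begin{itemize}
\item[a.] Let Assumption~\ref{as:2} hold. Take any plant that satisfies Assumption~\ref{as:1} and has steady-state map $G$, any $\tau_p\ge0$ and any compact $K\subset\A$. There is $\kappa>0$ such that, for $k\in(0,\kappa]$, every trajectory of \eqref{eq:cl} from $K$ satisfies
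\[
y(t)\to r,\qquad x(t)-\Xi(v(t))\to0 .
\]
The number $\kappa$ depends on $r$ only through $\epsilon$ and a bound on $|r|$.
\item[b.] Let Assumption~\ref{as:2} fail and let $r\notin G(\partial U)$. There is a globally Lipschitz plant with steady-state map $G$, satisfying Assumption~\ref{as:1} with $\ez=\infty$, that has the following property. For $\tau_p=0$ and \emph{every} sufficiently small $k$, some trajectory with $\|x(0)-\Xi(v(0))\|=O(k)$ has $y(t)\not\to r$.
\end{itemize}
\end{theorem}

Thus, for $r\notin G(\partial U)$, low-gain control works for all stable plants with steady-state map $G$ and all $\tau_p\ge0$ if and only if Assumption~\ref{as:2} holds.

\begin{IEEEproof}[Proof of part (a)]
Use Lemmas~\ref{lem:conv} and \ref{lem:P}. Choose $\kappa$ so small that $\hat W\le\rho$ on $K$, $\theta\le\epsilon/4$, and Lemma~\ref{lem:cone} applies to $\hat f$ with $\epsilon/4$ in place of $\epsilon$.

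If $\ell\hat W>\frac\epsilon4|\hat\eta(v)|$ at all times, then $\hat W$, and hence $\hat\eta(v)$, tends to zero exponentially. Otherwise $\ell\hat W\le\frac\epsilon4|\hat\eta(v)|$ from some time on. Then \eqref{eq:basic} and \eqref{eq:hat} give
\[
|e-\eta(v)|\le\ell\hat W+\theta|\hat\eta(v)|\le\tfrac\epsilon2|\hat\eta(v)|\le\epsilon|\eta(v)| .
\]
So from that time on, $v$ is an $\epsilon$-solution in the slow time. Hence $\eta(v)\to0$, and again $\hat\eta(v)\to0$ and $\hat W\to0$. In both cases $e\to0$, and $W\to0$ by \eqref{eq:hat}.
\end{IEEEproof}

For the proof of part (b) see Appendix~\ref{app:nec}.

\begin{remark}\label{rem:c}
If \eqref{eq:red} has no equilibrium on $\partial U$, then there is $c\in(0,1]$ with
\begin{equation}\label{eq:c}
|\Pi(v,\eta(v))|\ge c|\eta(v)|\qquad\forall\,v\in U .
\end{equation}
Indeed, the left side is the distance from $\eta(v)$ to the normal cone at $v$. It is therefore lower semicontinuous, and it is positive on the compact set $\partial U$.
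\end{remark}

\begin{remark}
Assumption~\ref{as:2} holds in each of the following cases.

(i) There is $v^*\in U$ with $G(v^*)=r$ such that all solutions of \eqref{eq:red} obey $|v(s)-v^*|\le Me^{-\mu s}|v(0)-v^*|$, with $\mu>0$. Choose $T$ with $Me^{-\mu T}\le\frac14$. By \eqref{eq:Pi2} and Gronwall's inequality, on $[0,T]$ an $\epsilon$-solution differs from the solution with the same initial value by $O(\epsilon)|\gamma(0)-v^*|$. For small $\epsilon$ it therefore halves its distance to $v^*$ in each time $T$. This covers contracting reduced models, as in \cite{SP}. It also covers strongly monotone $G$, as in \cite{DL,LW2}, with one $\epsilon$ for all $r\in G(U)$.

(ii) $G-r=\nabla\Phi$ for some $\Phi$, not necessarily convex, and \eqref{eq:c} holds. By \eqref{eq:Pi1}, $d\Phi(\gamma)/ds\le-(c^2-\epsilon)|\eta(\gamma)|^2$, and Barbalat's lemma applies when $\epsilon<c^2$.

(iii) $p=1$ and \eqref{eq:feas} holds. For $\epsilon<1$, every $\epsilon$-solution moves monotonically to a zero of $\eta$. In fact, for $p=1$, Assumption~\ref{as:2} is equivalent to \eqref{eq:feas}, since otherwise an endpoint of $U$ is a constant solution with $\eta\ne0$.
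\end{remark}

\section{Global convergence}\label{s:glob}

\begin{corollary}\label{cor:glob}
Let Assumption~\ref{as:1} hold with $\A=X$. Suppose that there is $R_0$ such that, for every measurable input with values in $U_\delta$, every solution of \eqref{eq:P} is global and eventually satisfies $\|x(t)\|\le R_0$. Suppose also that $g$ is bounded or $\tau_p=0$. Then Theorem~\ref{thm:main}(a),(b) and Theorem~\ref{thm:mimo}(a) hold with $K$ replaced by $X$.
\end{corollary}
\begin{IEEEproof}
For small $k$ we have $u(t)\in U_\delta$ along all trajectories. Each trajectory therefore enters the compact set $\{\|x\|\le R_0\}\times U\subset\A$, which we take as $K$.
\end{IEEEproof}

These hypotheses hold for the input-to-state stable plants of \cite[Section~V]{LW}. The bound $R_0$ cannot simply be omitted, even if $\ez=\infty$ and $G(u)=u$; see Remark~\ref{rem:glob}. In particular, the compact set $K$ in Theorem~\ref{thm:main} cannot be replaced by $\A$.

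\section{Examples}\label{s:ex}

\subsection{A plant with a non-monotone steady-state map}

Consider the first example of \cite{LW}, without output saturation:
\[
\dot x_1=u-x_1,\qquad\dot x_2=x_1^2-x_2,\qquad y=x_2 .
\]
Here $G(u)=u^2$, so the theory of \cite{LW} requires $u_{min}>0$. We allow any interval $U$, put $\bar u=\max_U|u|$, and take $\tau_p=0$.

Fix $L>2\bar u$. Every trajectory is global and eventually satisfies $|x_1|\le L/2$. So we may replace $x_1^2$ by the $L$-Lipschitz function $\pi(x_1)=\min\{x_1^2,L^2/4\}$. For the norm $L|x_1|+|x_2|$, the function
\[
W=|x_2-\pi(x_1)|+2L|x_1-v|
\]
is a certificate with $(\alpha,a,\ell,\rho)=(\frac12,2L,1,\infty)$.

By Theorem~\ref{thm:I}, for every $k<1/(8\bar u)$ and every $r$, all trajectories converge. They all track $r$ if and only if $u_{min}^2\le r\le u_{max}^2$. For comparison, the linearization at an interior equilibrium $v^*>0$ has the polynomial $s(s+1)^2+2kv^*$, which is unstable for $k>1/v^*$.

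\subsection{Asymptotic stability of the plant is not enough}

Let $z=x-ue_1\in\R^2$, $\dot x=Jz-|z|^2z$ and $y=x_1$. Each equilibrium $ue_1$ is globally asymptotically stable, and $G(u)=u$. For $r$ in the interior of $U$, the linearized closed loop has the polynomial $s^3+(1+k\tau_p)s+k$. One root is negative and the roots sum to zero. So the equilibrium is unstable for all $k>0$ and $\tau_p\ge0$.

\subsection{Strict monotonicity is not enough for two inputs}

Let $U$ be the unit disc, $r=0$ and $G(u)=Ju+|u|^2u$. This map is strictly monotone, and the origin is globally asymptotically stable for \eqref{eq:red}. However, $d\gamma/ds=-J\gamma$ defines an $\epsilon$-solution on each circle of radius at most $\sqrt\epsilon$; take $d=|\gamma|^2\gamma$. By Theorem~\ref{thm:mimo}(b), integral control fails at all small gains for some stable plant with this steady-state map.

\section{Conclusion}

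For a stable single-input plant, the success of low-gain saturating PI control is decided by the values of $G$ at the two ends of $U$. The optimal worst-case integral gain is \eqref{eq:opt} when $m=1$, and there is none when $m>1$. For several inputs, what matters is the robustness of the reduced model to small relative errors. We have not determined the exact optimal gain for $\tau_p>0$, nor a necessary and sufficient condition when $p>1$ and $r\in G(\partial U)$.

\appendices

\section{Proof of Lemma \ref{lem:conv}}\label{app:conv}

The statement for $m=1$ is immediate. For the general case we truncate Yoshizawa's construction \cite{Yo}. Put $\alpha=\lambda/2$ and
\[
W_\infty(x,v)=\sup_{t\ge0}e^{\alpha t}\|\phi(t,x,v)-\Xi(v)\|,
\]
with the value $\infty$ if the solution is not global. From a point of $\A$, the solution comes within distance less than $\ez$ of $\Xi(v)$ in finite time. By continuous dependence and Assumption~\ref{as:1}, $W_\infty$ is bounded near that point. Hence $\rho=1+\sup_KW_\infty$ is finite.

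Let $B$ be a ball containing the closed $\rho$-neighborhood of $\Xi(U_\delta)$. Let $\tilde f$ be globally Lipschitz and equal to $f$ on $B\times U_\delta$, and let $\tilde\phi$ be its flow. Choose $T\ge T_1\ge0$ with $\rho e^{-\alpha T_1}\le\ez$ and $me^{-\alpha(T-T_1)}\le1$. Define
\[
W(x,v)=\max_{0\le t\le T}e^{\alpha t}\|\tilde\phi(t,x,v)-\Xi(v)\| .
\]
By Gronwall's inequality $W$ is globally Lipschitz, which gives (W2). Property (W1) is clear, and (W3) holds with $\ell$ a Lipschitz constant of $g$ on $B$.

If $W_\infty(x,v)\le\rho$, the solution stays in $B$, so $W\le W_\infty$ at $(x,v)$. In particular $W\le\rho-1$ on $K$.

Conversely, let $W(x,v)\le\rho$. Then $\tilde\phi=\phi$ on $[0,T]$, and $z(t)=\phi(t,x,v)-\Xi(v)$ satisfies $\|z(T_1)\|\le\ez$. For $t\ge T$ we get
\[
e^{\alpha t}\|z(t)\|\le me^{-\alpha(t-T_1)}e^{\alpha T_1}\|z(T_1)\|\le W(x,v).
\]
So $W=W_\infty$ on $\Omega$, and $\Omega\cap X\subset\A$. Property (W4) follows from $W_\infty(\phi(h,x,v),v)\le e^{-\alpha h}W_\infty(x,v)$. \hfill\IEEEQED

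\section{Proof of Theorem \ref{thm:I}}\label{app:I}

\emph{Step 1: the limit set consists of equilibria.} Put $k_0=\alpha/(a\ell)\ge\kappa_0$, $\Phi(v)=-\int_{u_{min}}^v\eta$ and $V=\Phi+\frac{\ell}{2a}W^2$. By Lemma~\ref{lem:inv} the trajectory stays in $\Omega$. Since $ke\dot v=\dot v^2$, \eqref{eq:basic} gives
\begin{equation}\label{eq:two}
\begin{gathered}
\dot\Phi\le-\dot v^2/k+\ell W|\dot v|,\\
(\ell/a)W\dot W\le-k_0\ell^2W^2+\ell W|\dot v| .
\end{gathered}
\end{equation}
Adding these, we obtain
\begin{equation}\label{eq:V}
\dot V\le-\tfrac1k(|\dot v|-k\ell W)^2-(k_0-k)\ell^2W^2 .
\end{equation}
So the trajectory is bounded. Its limit set $\Gamma\subset\Omega$ is compact, connected and forward invariant, and $V$ is constant on $\Gamma$.

Along a trajectory in $\Gamma$ we therefore have $|\dot v|=k\ell W$, $(k_0-k)W=0$, and equality in \eqref{eq:two}. It follows that $W\dot W=0$, so $W$ is constant. Suppose that this constant is positive. Then $\dot v\ne0$, so $\dot v=ke$ and $|e|=\ell W$. Being continuous, $e$ is a nonzero constant, and $v$ is unbounded. This is impossible, so $W=0$ and $\dot v=0$.

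Thus $\Gamma=\{(\Xi(v),v):v\in I\}$, where $I$ is a compact interval of equilibria of \eqref{eq:red}. Also $W\to0$ along the original trajectory.

\emph{Step 2: $I$ is a point.} Suppose not. Then $\eta=0$ on $I$. Let $t_0$ be large, and let $v(t)\in I$ on $[t_0,t_1]$. On this interval $|\dot v|\le k\ell W$, so $W$ is nonincreasing. With $M=\int_{t_0}^{t_1}|\dot v|\,dt$, \eqref{eq:basic} gives
\[
\alpha\int_{t_0}^{t_1}W\,dt\le W(t_0)+aM .
\]
For $h\in(0,1]$, $t\in[t_0,t_1-h]$ and $s\in[0,h]$, let $w(s)=W(x(t+s),v(t))$. We have $|v(t+s)-v(t)|\le k\ell sW(t)$. As $t_0$ is large, the point $(x(t+s),v(t))$ lies in a fixed compact subset of $\Omega$. By (W4) and local Lipschitz continuity, there is a fixed $b'$ with
\[
dw/ds\le-\alpha w+b'k\ell sW(t).
\]
Hence $w(h)\le c_hW(t)$, where $c_h=e^{-\alpha h}+b'k\ell h^2/2$. Fix $h$ so that $c_h<1$. Since $G(v(t))=r$, (W3) gives $|e(t+h)|\le\ell c_hW(t)$. Therefore
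\[
M\le k\ell hW(t_0)+k\ell c_h(W(t_0)+aM)/\alpha .
\]
Since $ka\ell\le\alpha$, we get $M\le CW(t_0)$, with $C$ independent of $t_0$ and $t_1$.

Now choose $t_0$ so that $v(t_0)$ is close to the midpoint of $I$ and $W(t_0)$ is small. Then $v$ stays close to that midpoint forever, contrary to the definition of $I$. This proves (a). Part (b) follows, because each equilibrium $v^*$ of \eqref{eq:red} gives an equilibrium $(\Xi(v^*),v^*)\in\Omega$ of \eqref{eq:cl}.

\emph{Step 3: part (c).} Under \eqref{eq:AS}, the equilibrium is isolated and is a strict local minimum of $V$. So it is stable, and it is attractive by (a).

Conversely, let it be asymptotically stable, and let $v\ne v^*$ be near $v^*$. Then $\eta(v)\ne0$. The trajectory from $(\Xi(v),v)$ converges to the equilibrium, so $\Phi(v)\ge\Phi(v^*)$. As $\eta$ has constant sign on each side of $v^*$, \eqref{eq:AS} follows.

Next let $k<\kappa_0$ and assume \eqref{eq:ES}. Near the equilibrium, $V-\Phi(v^*)$ is comparable to $|v-v^*|^2+W^2$, and hence to the squared distance from the equilibrium. There, either $v=v^*$ or $v$ is interior to $U$, so
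\[
\mu|v-v^*|\le|\eta(v)|\le|\dot v|/k+\ell W .
\]
The right side of \eqref{eq:V} is negative definite in $(|\dot v|,W)$. Hence $V-\Phi(v^*)$ decays exponentially.

Conversely, exponential stability gives $T>0$ such that $|v(T)-v^*|\le\frac12|v_0-v^*|$ along the trajectory from $(\Xi(v_0),v_0)$, for all $v_0$ near $v^*$. The function $N=\ell W+|\eta(v)|$ satisfies $|\dot v|\le kN$ and $\dot N\le2a\ell kN$. Therefore
\[
\tfrac12|v_0-v^*|\le|v(T)-v_0|\le kTe^{2a\ell kT}|\eta(v_0)| .
\]
Together with \eqref{eq:AS}, this gives \eqref{eq:ES}.

\emph{Step 4: part (d).} Lemma~\ref{lem:cone} with $\epsilon=1$ gives $|e-\eta(v)|\le\ell W\le|\eta(v)|$ at all times. If $\eta(v)$ vanishes at some time, then so does $W$, and the state stays at that equilibrium. Hence neither $\eta(v)$ nor $e$ changes sign. So $v$ moves monotonically in the direction of $\eta(v_0)$ and never passes a zero of $\eta$. By (a), it converges to the first equilibrium of \eqref{eq:red} in that direction. \hfill\IEEEQED

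\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

For $m=1$, gains satisfying \eqref{eq:opt} are safe by Lemma~\ref{lem:conv} and Theorem~\ref{thm:I}(b). For the counterexamples, rescale time, input and output so that $\lambda=L_\Xi=L_g=1$. Then \eqref{eq:opt} becomes $k\le1/(1+D/\ez)$.

\emph{Case 1: $m=1$, $\ez<\infty$ and $k(D+\ez)=\ez+3c$ with $c>0$.} Choose $t_1\in(0,1]$ with $k(D+\ez)t_1<D$ and $k(\ez+c)t_1\le c$. Let $F$ be smooth, with $F(w)=w$ for $w\le\ez$, $0\le F(w)\le w$ for $w\ge0$, and $F(w)=0$ for $w\ge\ez+ct_1$. Take
\[
\dot x=F(u-x),\qquad y=x,\qquad U=[0,D],\qquad r=D,
\]
and start from $x=-\ez$, $v=0$.

Put $w=v-x$. On $[0,t_1]$, as long as $w\ge0$, we have $0\le\dot x\le\ez+c$. Hence $\ez+2c\le ke\le k(D+\ez)$, $v<D$, and $\dot w=ke-F(w)\ge c$. Thus $w(t_1)\ge\ez+ct_1$. From then on $x$ is constant, $v$ is nondecreasing, and $e$ is a positive constant. So $k$ is not safe.

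\emph{Case 2: $m=1$ and $k>1$, or $m>1$ and $k>0$.} We construct a periodic trajectory in $\T$ for a plant with $n=2$, $\Xi(u)=ue_1$, $y=x_1$, $U=[-D/2,D/2]$ and $r=0$. Take $N=1$ if $m=1$, and $N>1/k$ otherwise, so that $kN>1$.

Let $\varsigma(\tau)=\tanh(M\cos\tau)$, with $M$ so large that the mean $\bar\varsigma$ of $\varsigma^2$ satisfies $kN\bar\varsigma>1$. Let $S(\tau)=\int_0^\tau\varsigma$. The function $S$ is $2\pi$-periodic, odd, and positive on $(0,\pi)$. Also $\varsigma$ is even, is injective on $[0,\pi]$, and has simple zeros. So $(\varsigma,S)$ parametrizes an embedded circle.

For an amplitude $A>0$ and a large frequency $\nu$, set
\[
x_1=-A\varsigma(\nu t),\qquad v=kAS(\nu t)/\nu,\qquad \zeta_1=x_1-Nv .
\]
Then $\dot v=-kx_1$. Let $Q$ be the periodic solution of
\[
\tfrac12\dot Q+Q=-N\zeta_1\dot v=kNA^2\varsigma(\nu t)^2+O(1/\nu).
\]
Integration by parts in the variation of constants formula shows that $Q\to kN\bar\varsigma A^2$ uniformly as $\nu\to\infty$. So for large $\nu$ we have $\zeta_1^2<A^2<Q<kNA^2$ and $|v|<D/2$.

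Define $\zeta_2=\sqrt{Q-\zeta_1^2}$ and $x=\zeta+Nve_1$. Then
\[
\langle\zeta,\dot x\rangle=\tfrac12\dot Q+N\zeta_1\dot v=-|\zeta|^2 .
\]
Hence $\dot x=-\zeta+\omega J\zeta$ for a smooth periodic scalar function $\omega$. The curve $(\zeta(t),v(t))$ is an embedded circle in $\R^3$. So $\omega$ extends to a smooth function $\omega(\zeta,u)$, supported in a small neighborhood of that circle.

Fix a smooth compactly supported function $\chi$, independent of $\nu$, that vanishes near $0$ and equals $1$ near the annulus $A\le|\zeta|\le\sqrt{kN}A$. Let $h$ be smooth, with $h(u)=(N-1)u$ on the range of $v$ and $\sup|h|=O(1/\nu)$. Take $h=0$ if $N=1$. Put
\[
T_u(\zeta)=\zeta+(u+\chi(\zeta)h(u))e_1,\qquad \vartheta=\sup|h|\,\sup|\nabla\chi| .
\]
For large $\nu$ we have $\vartheta<1$ and $(1+\vartheta)/(1-\vartheta)\le m$. Then $(\zeta,u)\mapsto(T_u(\zeta),u)$ is a diffeomorphism of $\R^3$, and
\[
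(1-\vartheta)|\zeta|\le|T_u(\zeta)-ue_1|\le(1+\vartheta)|\zeta| .
\]
Define the plant by
\[
f(T_u(\zeta),u)=\frac{\partial T_u}{\partial\zeta}(\zeta)\,\big(-\zeta+\omega(\zeta,u)J\zeta\big).
\]
For constant $u$ we have $|\zeta(t)|=e^{-t}|\zeta(0)|$. So Assumption~\ref{as:1} holds globally, with $\lambda=1$ and the given $m$.

On the periodic curve, $T_v(\zeta)=x$ and $\partial T_v/\partial\zeta=I$. Hence $(x,v)$ solves \eqref{eq:cl}, and $y=x_1$ does not tend to $0$. The curve lies in $\T$ if $2\sqrt{kN}A\le\ez$. So $k$ is not safe. \hfill\IEEEQED

\begin{remark}\label{rem:glob}
Fix $m>1$ and carry out Case~2 for each $k_j=1/j$. Choose the amplitudes $A_j\to\infty$ so that the $\zeta$-supports of $\chi_j$ and $\omega_j$ lie in pairwise disjoint annuli. Replace $\chi h$ by $\sum\chi_jh_j$ and $\omega$ by $\sum\omega_j$. This gives one smooth plant with $\ez=\infty$ and $G(u)=u$, whose closed loop has a nonconstant periodic trajectory for every $k_j$.
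\end{remark}

\section{Proof of Theorem \ref{thm:mimo}(b)}\label{app:nec}

Extend $G$ to $\R^p$ with Lipschitz constant $L\ge1$. If \eqref{eq:red} has an equilibrium with $\eta\ne0$, then the plant $\dot x=u-x$, $y=G(x)$ has the required property. Otherwise there is no equilibrium on $\partial U$, because $r\notin G(\partial U)$. We may therefore assume \eqref{eq:c}.

The plant we construct has a chaotic internal mode whose amplitude is proportional to $|\dot v|$ up to constants. The initial state of that mode will encode a given $\epsilon$-solution.

\emph{Step 1: a signal generator.} Fix a smooth $\beta\ge0$, with compact support in $(0,1)$ and $\int\beta=1$. We claim that there are a unit sphere in some $\R^N$, a smooth vector field $Z$ on it, and a smooth $\R^p$-valued function $H$ on it, with the following property. For every sequence $\sigma_0,\sigma_1,\ldots\in\{-1,1\}^p$, some solution of $\dot\vartheta=Z(\vartheta)$ satisfies
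\begin{equation}\label{eq:sig}
H(\vartheta(t))=\beta(t-i)\sigma_i\qquad\forall\,t\in[i,i+1],\ i\ge0 .
\end{equation}

Smale's horseshoe \cite{Smale} is a smooth diffeomorphism of the two-sphere $S^2$ that is conjugate, on a compact invariant set, to the full shift on the symbols $\pm1$. Let $h$ be a smooth function on $S^2$ that equals the zeroth symbol on this set. Take the product of $p$ copies of the diffeomorphism, and form its unit-time suspension flow. On the resulting compact manifold, put $H(q,t)=\beta(t)(h(q_1),\ldots,h(q_p))$ for $0\le t\le1$. Embed this manifold in a sphere, and extend the vector field and $H$ smoothly. This proves the claim.

\emph{Step 2: the plant.} Set
\[
A=36\sqrt p,\qquad B=3L+2+3L(A+2),\qquad C=16B/c^2 .
\]
The state is $(\xi,w)\in\R^p\times\R^N$. Writing $w=\varrho\vartheta$ with $\varrho=|w|$, let
\[
\begin{gathered}
\dot\xi=u-\xi,\qquad \dot\varrho=\min\{|u-\xi|,2\varrho\}-\varrho,\\
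\dot\vartheta=Z(\vartheta),\qquad y=G(\xi)-C\varrho H(\vartheta).
\end{gathered}
\]
In Cartesian form, $\dot w$ is $|w|Z(w/|w|)-w$ plus the projection of $2w$ onto the ball of radius $|u-\xi|$ centered at $0$. Functions of $w$ that are positively homogeneous of degree one and smooth on the sphere are Lipschitz. So the plant is globally Lipschitz.

We have $\Xi(u)=(u,0)$, and the steady-state map is $G$. The function $W=2|\xi-v|+|w|$ is a certificate with $\alpha=\frac12$, $a=2$ and $\rho=\infty$. In particular, Assumption~\ref{as:1} holds with $\ez=\infty$.

\emph{Step 3: bounds valid for every $\vartheta(0)$.} From now on $k$ is small in terms of $L,c,p,H$ only. Since Assumption~\ref{as:2} fails, there is an $\epsilon$-solution $\gamma$ with $\epsilon=k$ and $\eta(\gamma)\not\to0$. As $|d\eta(\gamma)/ds|\le2L|\eta(\gamma)|$, we have $\eta(\gamma(0))\ne0$.

Write $q(t)=|\eta(v(t))|$, and start from
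\[
v(0)=\gamma(0),\quad \xi(0)=v(0)-k\eta(v(0)),\quad \varrho(0)=kq(0).
\]
Then $W(0)=3kq(0)$. For small $k$, Lemma~\ref{lem:cone} with $\epsilon=c^2/2$ gives
\begin{equation}\label{eq:e}
|e-\eta(v)|\le c^2q/2\qquad\forall\,t\ge0 .
\end{equation}
Hence $|\dot v|\le2kq$ and $|d\eta(v)/dt|\le2Lkq$, so $q$ stays positive. By \eqref{eq:Pi1} and \eqref{eq:c}, also $\langle\dot v,\eta(v)\rangle\ge kc^2q^2/2$.

Put $\zeta=(v-\xi)/(kq)$, $\nu=\eta(v)/q$ and $\mu=\varrho/(kq)$. Then $\zeta(0)=\nu(0)$ and $\mu(0)=1$. Both $|\dot q/q|$ and $|\dot\nu|$ are at most $2Lk$, and
\begin{align*}
\dot\zeta&=-(1+\dot q/q)\zeta+\dot v/(kq),\\
\dot\mu&=\min\{|\zeta|-\mu,\mu\}-\mu\dot q/q .
\end{align*}
Assume $48Lk\le c^2$. The first equation gives $|\zeta|\le3$, and then
\[
\tfrac{d}{dt}\langle\zeta,\nu\rangle\ge-\langle\zeta,\nu\rangle+c^2/2-12Lk .
\]
So $|\zeta|\ge\langle\zeta,\nu\rangle\ge c^2/4$. It follows that $\dot\mu>0$ when $0<\mu\le c^2/8$, and $\dot\mu<0$ when $\mu\ge4$. Therefore
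\begin{equation}\label{eq:mu}
c^2/8\le\mu\le4\qquad\forall\,t\ge0 .
\end{equation}

\emph{Step 4: choice of the symbols.} Let $\bar v(t)=\gamma(kt)$, $E=v-\bar v$ and $\Delta=|E|/(kq)$. We steer $v$ toward $\bar v$ by the extremal shift rule of \cite{KS}. Choose $\sigma_i$ with signs opposite to those of the components of $E(i)$, so that $\langle E(i),\sigma_i\rangle\le-|E(i)|$.

Under \eqref{eq:sig}, the values of $(\xi,\varrho,v)$ on $[0,i]$ depend only on $\sigma_0,\ldots,\sigma_{i-1}$. So this rule defines a sequence recursively. By Step~1, the whole sequence is produced by one initial value $\vartheta(0)$.

We show by induction that $\Delta(i)\le A+1$, starting from $\Delta(0)=0$. Assume $Lk(A+2)\le1$. While $\Delta\le A+2$, we have $|\eta(\bar v)|\le2q$. Hence the perturbation $d$ of $\gamma$ satisfies $|d|\le2kq$. Also $|\eta(\xi)-\eta(\bar v)|\le L(3+\Delta)kq$. By \eqref{eq:Pi2},
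\[
\langle E,\dot E\rangle\le k\langle E,\eta(\xi)-\eta(\bar v)-d+C\varrho H(\vartheta)\rangle .
\]
Using $|\dot q/q|\le2Lk$, we obtain, for $t\in[i,i+1]$ with $E(t)\ne0$,
\begin{equation}\label{eq:Delta}
\dot\Delta\le k\big[B+C\mu\,\beta(t-i)\langle E/|E|,\sigma_i\rangle\big].
\end{equation}
Assume $k(B+4C\sqrt p)<1$. By \eqref{eq:mu} and \eqref{eq:Delta}, $\Delta$ then grows by less than $1$ on $[i,i+1]$, and so remains below $A+2$. This settles the case $\Delta(i)\le A$.

Now let $A\le\Delta(i)\le A+1$. On $[i,i+1]$ we have $|\dot E|\le6kq$ and $q\le2q(i)$. Hence
\[
|E(t)-E(i)|\le12kq(i)\le|E(i)|/(3\sqrt p).
\]
It follows that $\langle E(t),\sigma_i\rangle\le-\frac23|E(i)|\le-\frac12|E(t)|$. Integrating \eqref{eq:Delta} and using \eqref{eq:mu}, we get
\[
\Delta(i+1)\le\Delta(i)+k(B-Cc^2/16)=\Delta(i).
\]
This completes the induction.

Thus $\Delta\le A+2$ and $|\eta(\bar v)|\le2q$ at all times. By \eqref{eq:e},
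\[
|e(t)|\ge q(t)/2\ge|\eta(\gamma(kt))|/4,
\]
which does not tend to zero. \hfill\IEEEQED

\end{document}
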